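\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{A particle proof of free boundary regularity\\ in one-dimensional mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cardaliaguet, Munoz and Porretta on the free boundary of one-dimensional first-order mean field games with a power coupling, for both the terminal cost problem and the planning problem. The population is replaced by a finite chain of particles of equal mass. A comparison with two explicit barriers controls the gaps between particles, and the first gap determines the acceleration of the first particle. This yields the $C^{1,1}$ regularity and the strict convexity of the free boundary. The same construction produces the solution, whose smoothness then follows from linear elliptic theory. The semiconvexity and concavity assumptions of the original theorem turn out to be unnecessary, and the free boundary is convex and $C^{1,1}$ even for degenerate data.
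\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the first-order system
\begin{equation}\label{sys}
\begin{cases}
-u_t+\frac12u_x^2=m^\theta & (x,t)\in\R\times(0,T),\\
m_t-(mu_x)_x=0 & (x,t)\in\R\times(0,T),\\
m(x,0)=m_0(x) & x\in\R,
\end{cases}
\end{equation}
where $\theta>0$. In the mean field games theory of Lasry and Lions \cite{LL}, $m$ is the density of a population whose members dislike crowding, and $u$ is the optimal cost of one of them. The system is closed either by a terminal cost,
\begin{equation}\tag{MFG}\label{MFG}
u(x,T)=c_T\,m(x,T)^\theta,\qquad x\in\R,
\end{equation}
where $c_T\ge0$, or by a terminal density,
\begin{equation}\tag{MFGP}\label{MFGP}
m(x,T)=m_T(x),\qquad x\in\R.
\end{equation}
We use these two labels for the complete problems. The second one, the planning problem, is the optimality system of a congested version of the Benamou--Brenier transport problem (see \cite{BB,OPS}).

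Lions \cite{L} observed that $u$ solves an elliptic equation in space and time wherever $m>0$, and this led to a theory of classical solutions with positive density \cite{MM,M1,P}. Compactly supported densities were treated by Cardaliaguet, Munoz and Porretta \cite{CMP}. Their main result, \cite[Thm.~1.1]{CMP}, states that the support lies between two Lipschitz curves, which are $C^{1,1}$ and strictly curved when $m_0^\theta$ is concave near the ends of its support. Subsequent works deal with intermediate asymptotics \cite{M2}, Dirac initial data \cite{CMP2}, and higher regularity of the free boundary for $0<t<T$ \cite{M3}. They build on the results of \cite{CMP}, and we know of no other proof of that theorem. Our aim is to give a simpler one.

We assume that $m_0$ is a continuous probability density such that, for some $\alpha_0,C_0>0$,
\begin{equation}\label{bump0}
\{m_0>0\}=(a_0,b_0),\qquad \frac1{C_0}\le\frac{m_0(x)}{\dist(x,\{a_0,b_0\})^{\alpha_0}}\le C_0\quad\text{in }(a_0,b_0).
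\end{equation}
For \eqref{MFGP}, we also assume that $m_T$ is a continuous probability density with
\begin{equation}\label{bumpT}
\{m_T>0\}=(a_1,b_1),\qquad \frac1{C_1}\le\frac{m_T(x)}{\dist(x,\{a_1,b_1\})^{\alpha_0}}\le C_1\quad\text{in }(a_1,b_1).
\end{equation}
As in \cite[Def.~4.1]{CMP}, a \emph{solution} is a pair $(u,m)$, with $u\in W^{1,\infty}(\R\times(0,T))$ and $m\ge0$ bounded and continuous on $\R\times[0,T]$, which satisfies the Hamilton--Jacobi (HJ) equation in the viscosity sense, the continuity equation in the sense of distributions, and the initial and terminal conditions pointwise. The flow of optimal trajectories is defined by
\begin{equation}\label{flow}
\gamma_t(x,t)=-u_x(\gamma(x,t),t),\qquad\gamma(x,0)=x.
\end{equation}
We prove the following statement.

\begin{thm}\label{main}
Let $0<\alpha<1$. Assume \eqref{bump0}, with $m_0^\theta\in W^{1,\infty}(\R)\cap C^{1,\alpha}_\loc(a_0,b_0)$. For \eqref{MFGP}, assume also \eqref{bumpT}, with $m_T^\theta\in W^{1,\infty}(\R)\cap C^{1,\alpha}_\loc(a_1,b_1)$. Then each of the problems \eqref{MFG} and \eqref{MFGP} has a solution $(u,m)$. The density $m$ is unique. The function $u$ is unique for \eqref{MFG}, and for \eqref{MFGP} it is unique up to a constant in
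\[
\Omega:=\{(x,t)\in\R\times[0,T]:m(x,t)>0\}.
\]
Moreover, $(u,m)\in C^{2,\alpha}_\loc(\Omega)\times C^{1,\alpha}_\loc(\Omega)$, and the following holds with a constant $K$ that depends only on $T,\theta,\alpha_0,C_0$, and on $c_T$ for \eqref{MFG} or $C_1$ for \eqref{MFGP}.
\begin{enumerate}
\item There are functions $\gamma_L<\gamma_R$ in $W^{2,\infty}(0,T)$, with $0\le\ddot\gamma_L\le K$ and $-K\le\ddot\gamma_R\le0$, such that
\begin{equation}\label{Omega}
\Omega=\{(x,t)\in\R\times[0,T]:\gamma_L(t)<x<\gamma_R(t)\}.
\end{equation}
The flow \eqref{flow} is well defined on $(a_0,b_0)\times[0,T]$ and satisfies
\begin{gather*}
\gamma\in W^{1,\infty}((a_0,b_0)\times(0,T))\cap C^{2,\alpha}_\loc((a_0,b_0)\times[0,T]),\\
\gamma_x>0,\qquad\gamma(a_0,\cdot)=\gamma_L,\qquad\gamma(b_0,\cdot)=\gamma_R.
\end{gather*}
It solves, in the classical sense,
\begin{equation}\label{floweq}
\gamma_{tt}+\frac{\theta m_0^\theta}{\gamma_x^{2+\theta}}\,\gamma_{xx}=\frac{(m_0^\theta)_x}{\gamma_x^{1+\theta}}\qquad\text{in }(a_0,b_0)\times(0,T).
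\end{equation}
\item If $\alpha_0=1/\theta$, then
\[
\frac1K\le\ddot\gamma_L\le K\quad\text{and}\quad-K\le\ddot\gamma_R\le-\frac1K\qquad\text{a.e. in }(0,T).
\]
In this case, for \eqref{MFG} and every $t\in[0,T]$, we also have
\[
\frac1K(c_T+T-t)\le-\dot\gamma_L(t),\ \dot\gamma_R(t)\le K(c_T+T-t).
\]
\end{enumerate}
\end{thm}

The theorem is assembled in Subsection \ref{sub:end} from Proposition \ref{prop:limit} (the free boundary), Proposition \ref{prop:reg} (regularity), and Propositions \ref{prop:exist} and \ref{prop:unique} (well-posedness).

\begin{rem}\label{rem:contains}
Theorem \ref{main} contains \cite[Thm.~1.1]{CMP}, including the dependence of $K$ on the data. In that result, $m_0^\theta$ and $m_T^\theta$ are $C^{1,\alpha}$ up to the ends of their supports, hence Lipschitz, and $m_0^\theta$ is also assumed to be semiconvex. The Lipschitz bound and \eqref{bump0} force $\alpha_0\theta\ge1$. The second part is stated there for $m_0^\theta$ concave near $a_0$ and $b_0$. This gives $m_0^\theta(x)\ge c(x-a_0)$ near $a_0$, with $c>0$, and so $\alpha_0\theta=1$. We use neither the semiconvexity nor the concavity, and in the first part we obtain $W^{2,\infty}$ curves rather than Lipschitz ones. The other results of \cite{CMP} (long time rates, H\"older estimates at the free boundary, the logarithmic coupling) are not discussed here.
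\end{rem}

To explain the proof, label each agent by the mass $y\in(0,1)$ lying to its left, and let $X(y,t)$ be its position. Then $X_y=1/m$, and \eqref{sys} formally becomes
\begin{equation}\label{psys}
X_{tt}=P_y,\qquad P=\tfrac{\theta}{1+\theta}X_y^{-1-\theta},\qquad P(0,t)=P(1,t)=0.
\end{equation}
In contrast with \eqref{floweq}, this equation does not involve $m_0$, so barriers can be chosen without regard to the derivatives of the data. When $\alpha_0=1/\theta$, they show that $P$ is comparable to $y(1-y)$. Since the acceleration of the left boundary is $P_y(0,t)$, this is the desired estimate. We make the argument rigorous by discretizing $y$. Then \eqref{psys} is a system of ordinary differential equations, and the free boundary consists of the first and last particles.

The proof in \cite{CMP} starts from the solvability of quasilinear oblique derivative problems with positive periodic data. It continues with a Bernstein estimate, a modulus of continuity for $m$, compatible positive approximations of the marginals, separate maximum principle arguments for the two bounds on $\gamma_x$, and an averaging argument at the boundary. Here, these steps are replaced by the elementary estimates of Section \ref{sec:particles}. Apart from standard functional analysis, we quote only the basic properties of viscosity solutions and the regularity theory of \emph{linear} uniformly elliptic equations, recalled in Subsection \ref{sub:reg}.

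Several ingredients come from earlier work. Mass coordinates are classical in gas dynamics \cite{CF}. A particle approximation of the one-dimensional planning problem was studied by Di Francesco, Duisembay, Gomes and Ribeiro \cite{DDGR}, who showed that it retains the displacement convexity of \cite{GS}. The idea of controlling the free boundary through barriers for the space derivative of the flow is due to \cite{CMP}, and barriers built on the self-similar profile appear in \cite{CMP2}. Our energy estimate is a discrete relative of the one in \cite[Sec.~3.3]{CMP}. The comparison principle adapts the $L^1$ argument known for the porous medium equation \cite{V}, and the velocity bound follows the Hilbert--Haar barrier method. We extend $u$ outside $\Omega$ along tangent lines, as is done for the self-similar solution in \cite[App.~A]{CMP}, and we write this extension in the spirit of the level set description of Burgers' equation \cite{Br}. Uniqueness is the monotonicity argument of \cite{LL}.

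\medskip
\noindent{\bf Outline of the paper.} Section \ref{sec:particles} introduces the particle system and proves all the a priori estimates. In Section \ref{sec:limit} we pass to the limit and establish the regularity of the resulting flow. Section \ref{sec:wp} returns to the variables $(u,m)$ and completes the proof.

\section{Structure and a priori estimates for the particle system}\label{sec:particles}

\subsection{Mass coordinates and discretization}

The assumptions of Theorem \ref{main} are in force from now on. The letter $\tau$ denotes any time at which the density is prescribed, so that $\tau=0$ for \eqref{MFG} and $\tau\in\{0,T\}$ for \eqref{MFGP}. In formulas common to both problems, $c_T$ is read as $0$ for \eqref{MFGP}. We set
\[
\kappa=\frac{\theta}{1+\theta},\qquad\Pi(v)=\kappa v^{-1-\theta},\qquad d(y)=y(1-y),\qquad\beta=\frac{\alpha_0}{1+\alpha_0},\qquad\sigma=(1+\theta)\beta.
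\]
Note that $\beta<1$. Since $\alpha_0\theta\ge1$ (see Remark \ref{rem:contains}), we have $\sigma\ge1$, with equality exactly when $\alpha_0=1/\theta$.

Let $M_\tau(x)=\int_{-\infty}^xm_\tau$, and let $X^\tau:[0,1]\to\R$ be the inverse of $M_\tau$ on the support of $m_\tau$. We define
\[
V^\tau=(X^\tau)'=\frac1{m_\tau(X^\tau)},\qquad P^\tau=\Pi(V^\tau)=\kappa\,m_\tau(X^\tau)^{1+\theta},\qquad L=\max_\tau\|(m_\tau^\theta)_x\|_\infty.
\]

\begin{lem}\label{lem:data}
There exists $A\ge1$, depending only on $\alpha_0$ and $C_0$ (and $C_1$ for \eqref{MFGP}), such that
\begin{equation}\label{dataV}
A^{-1}d^{-\beta}\le V^\tau\le A\,d^{-\beta}\qquad\text{in }(0,1).
\end{equation}
The function $P^\tau$ is $L$-Lipschitz on $[0,1]$, vanishes at $0$ and $1$, and belongs to $C^{1,\alpha}_\loc(0,1)$.
\end{lem}

\begin{proof}
Let $x=X^0(y)$ and $r=\dist(x,\{a_0,b_0\})$. Integrating \eqref{bump0}, we see that both $y$ and $1-y$ are at least $C_0^{-1}r^{1+\alpha_0}/(1+\alpha_0)$, and that one of them is at most $C_0r^{1+\alpha_0}/(1+\alpha_0)$. Hence $d(y)$ is comparable to $r^{1+\alpha_0}$, and $m_0(x)$ is comparable to $d(y)^\beta$. The same applies to $m_T$. The remaining claims follow from the identity $(P^\tau)'=(m_\tau^\theta)_x\circ X^\tau$.
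\end{proof}

Let $N\ge2$, $h=1/N$ and $y_i=ih$. We look for curves $X_1<\dots<X_N$ on $[0,T]$ such that
\begin{equation}\label{ode}
\ddot X_i=\frac{P_i-P_{i-1}}h\qquad(1\le i\le N),
\end{equation}
where
\[
P_0=P_N=0,\qquad P_i=\Pi(V_i),\quad V_i=\frac{X_{i+1}-X_i}h\qquad(1\le i\le N-1).
\]
The positions at the times $\tau$ are prescribed by
\begin{equation}\label{bc}
X_1(\tau)=X^\tau(0),\qquad V_i(\tau)=V^\tau(y_i)\qquad(1\le i\le N-1),
\end{equation}
and, for \eqref{MFG} only, we require
\begin{equation}\label{bcT}
\dot X_i(T)+c_T\ddot X_i(T)=0\qquad(1\le i\le N).
\end{equation}
This choice of data gives
\begin{equation}\label{dataX}
|\ddot X_i(\tau)|\le L,\qquad\lim_{N\to\infty}\max_i|X_i(\tau)-X^\tau(y_i)|=0.
\end{equation}
The first statement holds because $P_i(\tau)=P^\tau(y_i)$ for $0\le i\le N$. The second is the convergence of the Riemann sums of $V^\tau$. It follows by dominated convergence from \eqref{dataV}, the integrability of $d^{-\beta}$, and the inequality
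\begin{equation}\label{doubling}
d(y)\le2d(y_i)\qquad\text{for }y\in[y_i,y_{i+1}],\quad1\le i\le N-1.
\end{equation}

\subsection{Comparison principle and existence result}

Our maximum principles all rest on one observation. Given finitely many functions $f_j$, we call $j$ \emph{active} at time $t$ if $f_j(t)=\max_kf_k(t)$.

\begin{lem}\label{lem:max}
Let $F$ be the maximum of finitely many functions $f_j\in C^2([0,T])$. Assume that $\ddot f_j(t)\ge0$ whenever $j$ is active at $t$. Then $F$ is convex. At each endpoint of $[0,T]$, its one-sided derivative equals $\dot f_j$ for some index $j$ that is active there.
\end{lem}

\begin{proof}
Let $\vep>0$ and let $\ell$ be affine. If $F+\vep t^2-\ell$ had an interior maximum, so would $f_j+\vep t^2-\ell$ for an index $j$ active at that point, contradicting $\ddot f_j\ge0$. Thus $F+\vep t^2$ lies below its chords, and we let $\vep\to0$. For the last claim, take an index that is active along a sequence of times tending to the endpoint.
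\end{proof}

Let $\Pi_A(v)=\Pi(\max(v,A^{-1}))$, which is bounded, continuous and nonincreasing on $\R$. For $W\in\R^{N-1}$ and $1\le i\le N-1$, we write
\[
\cD_i(W)=\frac{p_{i+1}-2p_i+p_{i-1}}{h^2},\qquad\text{where }p_0=p_N=0\text{ and }p_j=\Pi_A(W_j)\text{ otherwise}.
\]
We say that $W\in C^2([0,T];\R^{N-1})$ is a \emph{subsolution} if, for every $i$,
\[
\ddot W_i\ge\cD_i(W)\ \text{ in }[0,T],\qquad\text{and, for \eqref{MFG},}\qquad\dot W_i(T)+c_T\cD_i(W(T))\le0.
\]
A \emph{supersolution} satisfies the reverse inequalities.

\begin{lem}[Comparison principle]\label{lem:comp}
Let $W^-$ be a subsolution and $W^+$ a supersolution. If $W^-_i(\tau)\le W^+_i(\tau)$ for all $i$ and $\tau$, then $W^-_i\le W^+_i$ in $[0,T]$ for all $i$.
\end{lem}

\begin{proof}
The function $F=\sum_i(W^-_i-W^+_i)_+$ is the maximum of the functions $f_S=\sum_{i\in S}(W^-_i-W^+_i)$ over all subsets $S$ of $\{1,\dots,N-1\}$. Put $q_i=\Pi_A(W^-_i)-\Pi_A(W^+_i)$ and $q_0=q_N=0$. If $S$ is active at some time, then at that time $W^-_i\ge W^+_i$ for $i\in S$, and $W^-_i\le W^+_i$ for the other indices. Hence $q_i\le0$ on $S$ and $q_j\ge0$ off $S$. The contributions of neighboring pairs within $S$ cancel in the following sum, so that
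\[
\sum_{i\in S}\big(\cD_i(W^-)-\cD_i(W^+)\big)=\frac1{h^2}\sum_{i\in S,\ j\notin S,\ |i-j|=1}(q_j-q_i)\ge0.
\]
Therefore $\ddot f_S\ge0$ at that time, and $F$ is convex by Lemma \ref{lem:max}. Moreover, $F\ge0$ and $F(0)=0$. For \eqref{MFGP} we have $F(T)=0$. For \eqref{MFG}, the last display gives $\dot f_S(T)\le0$ for every $S$ active at $T$, so $F'(T^-)\le0$. In both cases $F\equiv0$.
\end{proof}

We can now prove the central estimate.

\begin{prop}[Existence and bounds on the gaps]\label{prop:gaps}
Let $B=A+\sigma T(T+2c_T)$. The problem \eqref{ode}--\eqref{bcT} has a smooth solution such that
\begin{equation}\label{gaps}
A^{-1}d(y_i)^{-\frac1{1+\theta}}\le V_i(t)\le B\,d(y_i)^{-\beta}\qquad(1\le i\le N-1,\ 0\le t\le T).
\end{equation}
\end{prop}

\begin{proof}
We first replace $\Pi$ by $\Pi_A$. Then \eqref{ode} reads $\ddot X=G(X)$, with $G:\R^N\to\R^N$ bounded and continuous. Given $Y\in C([0,T];\R^N)$, let $X$ solve $\ddot X=G(Y)$ with \eqref{bc} and, for \eqref{MFG}, with $\dot X(T)=-c_TG(Y(T))$. The map $Y\mapsto X$ is continuous and its range is bounded in $C^2$, so it has a fixed point by Schauder's theorem. Taking differences in \eqref{ode} and \eqref{bcT}, we see that the corresponding $V=(V_i)$ is both a subsolution and a supersolution. We compare it with
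\[
W^-_i=A^{-1}d(y_i)^{-\frac1{1+\theta}},\qquad W^+_i(t)=b(t)\,d(y_i)^{-\beta},\quad\text{where }b(t)=A+\sigma t(2T+2c_T-t)\in[A,B].
\]
Both are at least $A^{-1}$, so the truncation does not affect them. By \eqref{dataV} and $\beta\ge\frac1{1+\theta}$, we have $W^-_i\le V_i\le W^+_i$ at the times $\tau$.

The vector $W^-$ is constant in time, and $\Pi(W^-_i)=\kappa A^{1+\theta}d(y_i)$. Since $d$ is concave and vanishes at $0$ and $1$, we get $\cD_i(W^-)\le0$. Thus $W^-$ is a subsolution.

Next, $\Pi(W^+_i)=\kappa b^{-1-\theta}d(y_i)^\sigma$, with $\kappa b^{-1-\theta}\le1$. Since $\sigma\ge1$, we have $(d^\sigma)''\ge-2\sigma d^{\sigma-1}\ge-2\sigma$, and hence $\cD_i(W^+)\ge-2\sigma$. On the other hand,
\[
\ddot W^+_i=-2\sigma d(y_i)^{-\beta}\le-2\sigma,\qquad\dot W^+_i(T)=2\sigma c_T\,d(y_i)^{-\beta}\ge2\sigma c_T.
\]
Thus $W^+$ is a supersolution, and Lemma \ref{lem:comp} yields \eqref{gaps}. In particular $V_i>A^{-1}$, so $X$ solves the original system and is smooth.
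\end{proof}

The first particle has only one neighbor, so its acceleration can be read off from \eqref{gaps}.

\begin{cor}[The extreme particles]\label{cor:edge}
Let $K=2B^{1+\theta}/\kappa$. Set $k=1/K$ if $\alpha_0=1/\theta$, and $k=0$ otherwise. Then both $\eta=X_1$ and $\eta=-X_N$ satisfy, in $[0,T]$,
\begin{equation}\label{edge}
k\le\ddot\eta\le K,\qquad\text{and, for \eqref{MFG},}\qquad k(c_T+T-t)\le-\dot\eta(t)\le K(c_T+T-t).
\end{equation}
\end{cor}

\begin{proof}
We have $\ddot X_1=P_1/h$ and $-\ddot X_N=P_{N-1}/h$, while $d(y_1)=d(y_{N-1})\in[h/2,h]$. By \eqref{gaps},
\begin{equation}\label{Pbound}
\kappa B^{-1-\theta}d(y_i)^\sigma\le P_i\le\kappa A^{1+\theta}d(y_i).
\end{equation}
This gives the bounds on $\ddot\eta$, since $\sigma=1$ when $\alpha_0=1/\theta$. For \eqref{MFG}, it remains to note that $-\dot\eta(t)=c_T\ddot\eta(T)+\int_t^T\ddot\eta$ by \eqref{bcT}.
\end{proof}

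\subsection{Velocity and energy estimates}

Two further bounds provide the compactness needed to let $N\to\infty$.

\begin{prop}\label{prop:vel}
There exist constants $\Lambda$ and $C$, independent of $N$, such that
\begin{equation}\label{vel}
\max_i\|\dot X_i\|_\infty\le\Lambda,\qquad\int_0^Th\sum_{i=1}^N\big(\ddot X_i^2+\dot P_i^2\big)\,dt\le C.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The velocity.} Let $F=\max_i\dot X_i$. If $i$ is active, then $\dot V_i\le0\le\dot V_{i-1}$ whenever these gaps exist. Hence $\dot P_i\ge0\ge\dot P_{i-1}$, and $\dddot X_i\ge0$. By Lemma \ref{lem:max} and \eqref{dataX}, $F$ is convex and $F'\ge F'(0^+)\ge-L$. Thus $F\le F(T)+LT$, and we need only bound $F(T)$ from above.

For \eqref{MFG}, take $j$ active at $T$ with $\ddot X_j(T)=F'(T^-)$. Then $F(T)=-c_T\ddot X_j(T)\le c_TL$.

For \eqref{MFGP}, consider instead
\[
g_i(t)=X_i(T)-X_i(t)+\tfrac L2(T-t)^2,\qquad g=\max_ig_i.
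\]
If $i$ is active at $t$, then $V_i(t)\ge V_i(T)$ and $V_{i-1}(t)\le V_{i-1}(T)$, whenever these gaps exist. By \eqref{ode}, this implies $\ddot X_i(t)\le\ddot X_i(T)\le L$, that is, $\ddot g_i(t)\ge0$. So $g$ is convex with $g(T)=0$, and $g_i(t)\le(T-t)g(0)/T$ for every $i$. Dividing by $T-t$ and letting $t\to T$ gives $F(T)\le g(0)/T$, which is bounded by \eqref{dataX}.

The lower bound on $\dot X_i$ follows by applying the same argument to the reflected chain $(-X_{N+1-i})_i$.

\smallskip
\emph{Step 2: The energy.} By \eqref{ode} and a summation by parts,
\[
\frac d{dt}\,h\sum_{i=1}^N\dot X_i\ddot X_i=h\sum_{i=1}^N\ddot X_i^2-h\sum_{i=1}^{N-1}\dot V_i\dot P_i=h\sum_{i=1}^N\ddot X_i^2+h\sum_{i=1}^{N-1}\frac{\dot P_i^2}{|\Pi'(V_i)|},
\]
and $|\Pi'(V_i)|\le\theta A^{2+\theta}$ by \eqref{gaps}. We have $|\dot X_i\ddot X_i|\le\Lambda L$ at the times $\tau$, and $\dot X_i(T)\ddot X_i(T)\le0$ for \eqref{MFG}. Integrating over $(0,T)$ completes the proof.
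\end{proof}

\section{The limit flow and its free boundary}\label{sec:limit}

\subsection{Passage to the limit}

Let $Q=(0,1)\times(0,T)$. We now obtain a weak solution of \eqref{psys} which inherits the above estimates.

\begin{prop}\label{prop:limit}
There exists $X\in C(\overline Q)$, with $X(\cdot,\tau)=X^\tau$, that has the following properties.
\begin{itemize}
\item[(i)] The weak derivatives $V=X_y$ and $Z=X_t$ satisfy
\begin{equation}\label{VZ}
A^{-1}d^{-\frac1{1+\theta}}\le V\le B\,d^{-\beta},\qquad|Z|\le\Lambda\qquad\text{a.e. in }Q.
\end{equation}
\item[(ii)] The function $P=\Pi(V)$ belongs to $H^1(Q)$, has traces $P(\cdot,\tau)=P^\tau$, and satisfies $Z_t=P_y$. For \eqref{MFG}, the traces at $t=T$ satisfy, in the sense of distributions,
\begin{equation}\label{robin}
Z(\cdot,T)+c_T\frac{d}{dy}P(\cdot,T)=0\qquad\text{in }(0,1).
\end{equation}
\item[(iii)] The curves $\gamma_L:=X(0,\cdot)$ and $\gamma_R:=X(1,\cdot)$ belong to $W^{2,\infty}(0,T)$, and \eqref{edge} holds for $\eta=\gamma_L$ and $\eta=-\gamma_R$, the bounds on $\ddot\eta$ being understood almost everywhere.
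\end{itemize}
\end{prop}

\begin{proof}
Let $X^h$ and $P^h$ be the piecewise affine interpolants in $y$ of the values $X_i(t)$ and $P_i(t)$ at the nodes $y_i$, with $X^h=X_1$ for $y\le h$. We also use the step functions
\[
\overline X^h=X_i\ \text{ on }(y_{i-1},y_i),\qquad\overline P^h=P_i\ \text{ on }(y_i,y_{i+1}).
\]
In this notation, the particle system reads
\begin{equation}\label{discrete}
\overline X^h_{tt}=P^h_y\ \text{ in }Q,\qquad X^h_y=\Pi^{-1}(\overline P^h)\ \text{ for }y>h.
\end{equation}
By \eqref{doubling}, \eqref{gaps} and \eqref{vel}, we have $0\le X^h_y\le2Bd^{-\beta}\in L^1(0,1)$ and $|X^h_t|\le\Lambda$. Hence the functions $X^h$ are equicontinuous. In view of \eqref{dataX}, along a subsequence, $X^h$ and $\overline X^h$ converge uniformly to some $X\in C(\overline Q)$ with $X(\cdot,\tau)=X^\tau$ and $|X_t|\le\Lambda$. In particular, $X_1\to\gamma_L$ and $X_N\to\gamma_R$ uniformly, so (iii) follows from Corollary \ref{cor:edge}.

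By \eqref{Pbound} and \eqref{vel}, $P^h$ is bounded in $H^1(Q)$, and $\|\overline P^h-P^h\|_{L^2}\le h\|P^h_y\|_{L^2}\to0$. Along a further subsequence, $P^h\rightharpoonup P$ in $H^1(Q)$ and $\overline P^h\to P$ a.e., with $P>0$ by \eqref{Pbound}. By dominated convergence, \eqref{discrete} gives $X_y=\Pi^{-1}(P)$ and $X_{tt}=P_y$, and \eqref{Pbound} gives the bounds on $V$.

Finally, $\overline X^h_t\rightharpoonup Z$ and $P^h\rightharpoonup P$ in $H^1(0,T;L^2(0,1))$, so their traces at $t=0$ and $t=T$ converge weakly in $L^2(0,1)$. This yields $P(\cdot,\tau)=P^\tau$. It also yields \eqref{robin}, because \eqref{bcT} says that $\overline X^h_t(\cdot,T)+c_TP^h_y(\cdot,T)=0$.
\end{proof}

\subsection{Regularity up to the initial and terminal times}\label{sub:reg}

We recall two classical facts on linear equations (see \cite[Thms.~8.24, 8.27, 8.29, 8.32 and Cor.~8.36]{GT}). Let $R$ be an open rectangle in the $(y,t)$ plane, and let $\Gamma$ be empty or an open horizontal side of $R$. Let $a$ be measurable, with values in a compact subset of $(0,\infty)$, and let $w\in H^1(R)$ be a bounded weak solution of $w_{yy}+(aw_t)_t=0$.
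\begin{itemize}
\item[(E1)] If the trace of $w$ on $\Gamma$ is locally Lipschitz, then $w\in C^{0,\nu}_\loc(R\cup\Gamma)$ for some $\nu\in(0,1)$.
\item[(E2)] Let $\nu\in(0,1)$. If $a\in C^{0,\nu}_\loc(R\cup\Gamma)$ and the trace of $w$ is in $C^{1,\nu}_\loc(\Gamma)$, then $w\in C^{1,\nu}_\loc(R\cup\Gamma)$. At the center of a disk $B_r\Subset R$ with $r\le1$, one has $|Dw|\le Cr^{-1}\osc_{B_r}w$, where $C$ depends only on $\nu$, $\inf a$ and $\|a\|_{C^{0,\nu}(B_r)}$.
\end{itemize}

\begin{prop}\label{prop:reg}
The function $X$ belongs to $C^{2,\alpha}_\loc((0,1)\times[0,T])$.
\end{prop}

\begin{proof}
Fix an open interval $J\Subset(0,1)$, and let $R=J\times(0,T)$. By \eqref{VZ}, $V$ and $P$ are bounded above and below by positive constants in $R$. The identities $Z_t=P_y$ and $Z_y=V_t$ may be written as
\begin{equation}\label{CR}
Z_t=P_y,\qquad Z_y=-aP_t,\qquad\text{where }a=\theta^{-1}V^{2+\theta}\text{ is a smooth function of }P.
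\end{equation}
Thus $Z\in H^1(R)$, and $P$ is a weak solution of $P_{yy}+(aP_t)_t=0$. We claim that, for any $\mu\in(0,1)$ and any $\Gamma$ as above,
\begin{equation}\label{boot}
P|_\Gamma\in C^{1,\mu}_\loc(\Gamma)\quad\Longrightarrow\quad P,V,Z\in C^{1,\mu}_\loc(R\cup\Gamma).
\end{equation}
Indeed, $P$ and $a$ are locally H\"older continuous by (E1), hence locally Lipschitz by (E2). A second use of (E2) gives the claim for $P$ and $V$, and \eqref{CR} gives it for $Z$.

Since $DX=(V,Z)$, Lemma \ref{lem:data} and \eqref{boot} prove the result in the interior and up to the times $\tau$. We are left with $\Gamma=J\times\{T\}$ for \eqref{MFG}.

\smallskip
\noindent\textbf{Case 1:} $c_T=0$. Then $Z(\cdot,T)=0$. We reflect $Z$ oddly and $P$ evenly across $t=T$. The extensions are in $H^1(J\times(0,2T))$ and still solve \eqref{CR}, so the interior result applies.

\smallskip
\noindent\textbf{Case 2:} $c_T>0$. Since $Z$ is bounded, \eqref{robin} shows that $P(\cdot,T)$ is Lipschitz. By (E1), $P$ and $a$ are in $C^{0,\nu}_\loc(R\cup\Gamma)$ for some $\nu$. We transfer this regularity to $Z$ by the Hardy--Littlewood argument for conjugate functions. The gradient bound in (E2), on disks of radius $(T-t)/2$, and \eqref{CR} give
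\[
|DZ(y,t)|\le C|DP(y,t)|\le C(T-t)^{\nu-1}
\]
for $t$ near $T$, locally uniformly in $y\in J$. Integrating $DZ$ along the three other sides of the square whose top side is $[y,y']\times\{T\}$, we obtain $|Z(y,T)-Z(y',T)|\le C|y-y'|^\nu$. Now \eqref{robin} gives $P(\cdot,T)\in C^{1,\nu}_\loc(J)$, so $Z(\cdot,T)\in C^1(J)$ by \eqref{boot}. Using \eqref{robin} again, we get $P(\cdot,T)\in C^2(J)$, and we conclude by \eqref{boot} with $\mu=\alpha$.
\end{proof}

\section{Well-posedness and proof of the main result}\label{sec:wp}

\subsection{Construction of the density and the value function}

In this subsection, $\Omega$ denotes the right-hand side of \eqref{Omega}, which is a convex set by Proposition \ref{prop:limit}(iii). Since $V>0$, the map $\Phi(y,t)=(X(y,t),t)$ is a homeomorphism from $\overline Q$ onto $\overline\Omega$, and a $C^{2,\alpha}_\loc$ diffeomorphism from $(0,1)\times[0,T]$ onto $\Omega$.

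\begin{prop}[Existence]\label{prop:exist}
There is a solution $(u,m)$ such that $\{m>0\}=\Omega$ and
\begin{equation}\label{euler}
m\circ\Phi=\frac1V,\qquad u_x\circ\Phi=-Z,\qquad u_t\circ\Phi=\frac12Z^2-V^{-\theta}\qquad\text{in }(0,1)\times[0,T].
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Inside the support.} We define $m$ by \eqref{euler} in $\Omega$, and by $0$ elsewhere. It is continuous, because $1/V\le Ad^{1/(1+\theta)}$, and $m(\cdot,\tau)=m_\tau$. Since $VP_y=(V^{-\theta})_y$, we have
\[
(ZV)_t=VP_y+ZZ_y=\big(V^{-\theta}+\tfrac12Z^2\big)_y.
\]
Hence there is a function $U$ on $(0,1)\times[0,T]$ with
\begin{equation}\label{U}
U_y=-ZV,\qquad U_t=-\tfrac12Z^2-V^{-\theta}.
\end{equation}
By the chain rule, $u=U\circ\Phi^{-1}$ satisfies \eqref{euler}. It therefore solves the HJ equation classically in $\Omega$. Its gradient is bounded, so it extends to a Lipschitz function on $\overline\Omega$. For \eqref{MFG}, \eqref{robin} gives $U_y=c_T(V^{-\theta})_y$ at $t=T$, and we choose the additive constant in $U$ so that $u(\cdot,T)=c_Tm(\cdot,T)^\theta$ on $[\gamma_L(T),\gamma_R(T)]$. The continuity equation holds because, for $\varphi\in C_c^\infty(\R\times(0,T))$,
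\[
\iint_\Omega(\varphi_t-u_x\varphi_x)\,m\,dx\,dt=\iint_Q(\varphi\circ\Phi)_t\,dy\,dt=0.
\]

\emph{Step 2: On the free boundary.} We claim that
\begin{equation}\label{calib}
u(\gamma_L(t),t)-u(\gamma_L(s),s)=\frac12\int_t^s\dot\gamma_L^2\qquad(0\le t<s\le T).
\end{equation}
By \eqref{U}, $U(y,t)-U(y,s)\ge\frac12\int_t^sX_t(y,\cdot)^2$. Letting $y\to0$, we get the inequality $\ge$ by weak lower semicontinuity. Conversely, for small $\vep>0$ the curve $\gamma_L+\vep$ lies in $\Omega$, and along it
\[
-\frac d{dt}u(\gamma_L(t)+\vep,t)=m^\theta-\tfrac12u_x^2-u_x\dot\gamma_L\le m^\theta+\tfrac12\dot\gamma_L^2.
\]
Integrating and letting $\vep\to0$ proves \eqref{calib}.

\smallskip
\emph{Step 3: Outside the support.} We treat the region $x\le\gamma_L(t)$, the other one being symmetric. Let $\lambda=0$ for \eqref{MFG} and $\lambda=\Lambda$ for \eqref{MFGP}, so that $-\Lambda\le\dot\gamma_L\le\lambda$ by Proposition \ref{prop:limit}. For a constant $c$ to be chosen, we set
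\begin{equation}\label{ext}
\begin{split}
\xi(w,t)&=\gamma_L(t)-\int_t^T(w-\dot\gamma_L(s))_+\,ds\qquad(-\Lambda\le w\le\lambda),\\
u(x,t)&=c-\lambda x+\frac{\lambda^2}2t+\int_{-\Lambda}^\lambda(x-\xi(w,t))_+\,dw.
\end{split}
\end{equation}
The curve $\xi(w,\cdot)$ moves with speed $w$ until it meets $\gamma_L$, and then follows it. The function \eqref{ext} is Lipschitz. Its value at $(\gamma_L(t),t)$ is
\[
c-\lambda\gamma_L(t)+\frac{\lambda^2}2t+\frac12\int_t^T(\lambda-\dot\gamma_L)^2,
\]
whose derivative is $-\frac12\dot\gamma_L^2$. By \eqref{calib}, we may choose $c$ so that the two definitions of $u$ agree on $\gamma_L$.

Now let $x<\gamma_L(t)$. The function $\xi(\cdot,t)$ is continuous and nonincreasing, and it is strictly decreasing where it is less than $\gamma_L(t)$. Hence $\xi(w,t)=x$ for at most one $w$, and $\{w:\xi(w,t)<x\}=(v,\lambda]$ for some $v\in[-\Lambda,\lambda]$. For $w$ in this interval we have $\xi(w,t)<\gamma_L(t)$. As $\dot\gamma_L$ is nondecreasing, this forces $w>\dot\gamma_L(t)$, and so $\xi_t(w,t)=w$. Differentiating under the integral sign, we find
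\[
u_x=-\lambda+(\lambda-v)=-v,\qquad u_t=\frac{\lambda^2}2-\int_v^\lambda w\,dw=\frac{v^2}2.
\]
Thus $u$ is Lipschitz in $\R\times[0,T]$, and the HJ equation holds at every point off the two curves.

\smallskip
\emph{Step 4: Conclusion.} If $\varphi$ is smooth and $u-\varphi$ has a local minimum at $(\gamma_L(t),t)$, with $0<t<T$, then \eqref{calib} gives $\varphi_t+\varphi_x\dot\gamma_L=-\frac12\dot\gamma_L^2$ at that point. Therefore
\[
-\varphi_t+\tfrac12\varphi_x^2=\tfrac12(\varphi_x+\dot\gamma_L)^2\ge0=m^\theta.
\]
The same holds on $\gamma_R$, so $u$ is a viscosity supersolution.

For $x\le\gamma_L(t)$, the last integral in \eqref{ext} is bounded, and it vanishes at $t=T$. For \eqref{MFG}, it follows that $u$ is bounded, and that $u(x,T)=u(\gamma_L(T),T)=0$ for $x\le\gamma_L(T)$, and likewise on the right. So the terminal condition holds on all of $\R$. For \eqref{MFGP}, it follows that $u$ is bounded below, and we replace it by $\min(u,C)$, with $C>\max_{\overline\Omega}u$. This does not change $u$ near $\overline\Omega$. Since constants solve the HJ equation where $m=0$, the new function is still a supersolution and still solves the equation almost everywhere.

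Finally, by Jensen's inequality, the mollifications $u^\vep=u*\rho_\vep$ satisfy
\begin{equation}\label{moll}
-u^\vep_t+\tfrac12(u^\vep_x)^2\le m^\theta*\rho_\vep.
\end{equation}
By stability under locally uniform convergence, $u$ is also a viscosity subsolution.
\end{proof}

\subsection{Uniqueness}

We include the Lasry--Lions argument, which shows that every solution has the properties of the one just constructed.

\begin{prop}[Uniqueness]\label{prop:unique}
If $(\tilde u,\tilde m)$ is any solution, then $\tilde m=m$, and $\tilde u-u$ is constant in $\Omega$. For \eqref{MFG}, $\tilde u=u$ everywhere.
\end{prop}

\begin{proof}
Since $\tilde m$ is continuous and $\tilde u_x$ is bounded, an approximation argument shows that
\begin{equation}\label{test}
\Big[\int_\R\varphi\,\tilde m\,dx\Big]_{0}^{s}=\int_0^s\!\!\int_\R(\varphi_t-\tilde u_x\varphi_x)\,\tilde m\,dx\,dt\qquad(0\le s\le T)
\end{equation}
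for all Lipschitz $\varphi$ with bounded support. Take $\varphi=(r-|x-x_0|-t\|\tilde u_x\|_\infty)_+$, with $r=\dist(x_0,[a_0,b_0])$. The right-hand side is then nonpositive, so $\tilde m(x_0,\cdot)\equiv0$ when $r>T\|\tilde u_x\|_\infty$. Hence $\tilde m$ has compact support, and \eqref{test} holds for all Lipschitz $\varphi$.

We now take $\varphi=u-\tilde u$, and subtract \eqref{test} from the same identity for $(u,m)$. As both HJ equations hold almost everywhere, we obtain
\[
\Big[\int_\R(u-\tilde u)(m-\tilde m)\,dx\Big]_0^T+\int_0^T\!\!\int_\R\Big(\frac{m+\tilde m}2(u_x-\tilde u_x)^2+(m^\theta-\tilde m^\theta)(m-\tilde m)\Big)dx\,dt=0.
\]
The first term is nonnegative under either terminal condition. Thus $\tilde m=m$, and $\tilde u_x=u_x$ a.e. in $\Omega$. The HJ equation then gives $\tilde u_t=u_t$ a.e. in the convex set $\Omega$, so $\tilde u-u$ is constant there. For \eqref{MFG}, $u$ and $\tilde u$ are bounded Lipschitz viscosity solutions with the same terminal value and the same bounded, uniformly continuous right-hand side. Such solutions coincide by \cite{CL}.
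\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub:end}

Propositions \ref{prop:exist} and \ref{prop:unique} give existence, uniqueness and \eqref{Omega}. The regularity of $(u,m)$ in $\Omega$ follows from \eqref{euler} and Proposition \ref{prop:reg}. All the estimates on $\gamma_L$ and $\gamma_R$, in both parts of the theorem, are contained in Proposition \ref{prop:limit}(iii). The constant $K$ of Corollary \ref{cor:edge} has the stated dependence by Lemma \ref{lem:data}.

It remains to describe the flow. For $x\in[a_0,b_0]$, we set
\[
\gamma(x,t)=X(y,t),\qquad y=M_0(x).
\]
Then $\gamma(x,0)=x$, $\gamma(a_0,\cdot)=\gamma_L$ and $\gamma(b_0,\cdot)=\gamma_R$. For $x\in(a_0,b_0)$, the curve $\gamma(x,\cdot)$ solves \eqref{flow} by \eqref{euler}, and it is the only solution because $u_x$ is locally Lipschitz in $\Omega$. These curves are indeed optimal: integrating \eqref{moll} along any $H^1$ curve $\zeta$ and letting $\vep\to0$ gives
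\[
u(\zeta(t),t)\le\int_t^T\Big(\frac12\dot\zeta(s)^2+m(\zeta(s),s)^\theta\Big)ds+u(\zeta(T),T),
\]
and equality holds for $\zeta=\gamma(x,\cdot)$ by \eqref{U}.

Since $M_0\in C^{2,\alpha}_\loc(a_0,b_0)$, Proposition \ref{prop:reg} gives $\gamma\in C^{2,\alpha}_\loc((a_0,b_0)\times[0,T])$. By \eqref{dataV} and \eqref{VZ},
\[
|\gamma_t|\le\Lambda,\qquad0<\gamma_x=\frac{V(y,t)}{V^0(y)}\le AB,
\]
so $\gamma$ is Lipschitz. Lastly, $V=\gamma_x/m_0$ and $\partial_y=m_0^{-1}\partial_x$, so the equation $X_{tt}=P_y$ becomes
\[
\gamma_{tt}=\frac\kappa{m_0}\left(\frac{m_0^{1+\theta}}{\gamma_x^{1+\theta}}\right)_x=\frac{(m_0^\theta)_x}{\gamma_x^{1+\theta}}-\frac{\theta m_0^\theta}{\gamma_x^{2+\theta}}\,\gamma_{xx},
\]
which is \eqref{floweq}.\qed

\begin{rem}
When $\alpha_0=1/\theta$, the same two estimates give $A^{-2}\le\gamma_x\le AB$. This recovers the two-sided bound on $\gamma_x$ from which the finer regularity results of \cite[Sec.~4.3]{CMP} and \cite{M3} start.
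\end{rem}

\end{document}
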